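\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dD}{\mathbb{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eset}{\varnothing}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wto}{\stackrel{w}{\longrightarrow}}

\begin{document}

\title[Domains of attraction for reversible Markov chains]
{Domains of attraction for the spectrum\\ of large random reversible Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the transition matrix of the random walk on the complete graph with
i.i.d.\ nonnegative conductances. Bordenave, Caputo and Chafa\"{\i} found the
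limiting spectral distribution of $K$ when the conductances have a regularly
varying tail of index $\alpha\in(0,2)$, under an extra condition at $\alpha=1$,
and conjectured a semicircle limit at $\alpha=2$. We prove almost sure
convergence for all $\alpha\in[0,2]$, with no extra condition, and we prove the
converse. Some rescaling of the spectrum converges to the limit law of index
$\alpha$ if and only if the conductances are in the domain of attraction of an
$\alpha$-stable law, which for $\alpha=0$ means a slowly varying tail. When the
scaling factor diverges, no other nondegenerate limit is possible. For
$0<\alpha<1$ the converse rests on a monotonicity formula for the Laplace
transform of the conductances, and on the exact asymptotics of the return
probabilities on the Poisson weighted infinite tree.
\end{abstract}

\maketitle

\section{Introduction}

Fix a law $\cL$ on $[0,\infty)$ which is not a Dirac mass. Let
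$X=(U_{i,j})_{1\le i,j\le n}$ be a symmetric matrix whose entries on and above
the diagonal are i.i.d.\ with law $\cL$. We read these entries as conductances
on the complete graph with loops, and we study the transition matrix
\[
K_{i,j}=\frac{U_{i,j}}{\rho_i},\qquad \rho_i=\sum_{j=1}^nU_{i,j}.
\]
If $\rho_i=0$, the walk stays at $i$. The eigenvalues of $K$ lie in $[-1,1]$.
They are those of the symmetric matrix $S_{i,j}=U_{i,j}/\sqrt{\rho_i\rho_j}$,
where $S_{i,j}=\delta_{i,j}$ if $\rho_i\rho_j=0$. We write
$\mu_A=\frac1n\sum_k\delta_{\lambda_k(A)}$ for the empirical spectral
distribution (ESD) of a matrix $A$, and $\wto$ for weak convergence. With $U$ a
variable of law $\cL$, we set
\[
G(t)=\dP(U>t),\qquad \phi(s)=\E[1-e^{-sU}],\qquad
M_k(\mu)=\int x^{2k}\,\mu(dx).
\]
Thus $M_k(\E\mu_K)$ is the annealed probability that the walk is at its
starting point after $2k$ steps.

\subsubsection*{Convergence of the ESD}
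For $\alpha\in[0,2)$, let $\dD_\alpha$ be the class of laws for which $G$ is
positive and regularly varying of index $-\alpha$. Let $\dD_2$ be the class of
laws for which $t\mapsto\E[U^2\ind_{\{U\le t\}}]$ is slowly varying. For
$\alpha>0$ these are the domains of attraction of the $\alpha$-stable laws. The
class $\dD_2$ contains the laws with finite variance, and those whose tail is
regularly varying of index $-2$.

To each index we attach a limiting spectral distribution (LSD) $\nu_\alpha$.
\begin{itemize}
\item $\nu_0=\frac14\delta_{-1}+\frac12\delta_0+\frac14\delta_1$.
\item For $\alpha\in(0,1)$, $\nu_\alpha$ is the expected spectral measure of the
random walk on the Poisson weighted infinite tree (PWIT), recalled in
Section~\ref{sec:pwit}. It is denoted $\widetilde\mu_\alpha$ in \cite{BCC}.
\item For $\alpha\in[1,2)$, $\nu_\alpha$ is the LSD of L\'evy matrices
\cite{BAG}, denoted $\mu_\alpha$ in \cite{BCC}. It satisfies
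$\nu_\alpha((t,\infty))\sim t^{-\alpha}/2$ \cite[Theorem 1.6]{BCC}.
\item $\nu_2$ is the semicircle law on $[-2,2]$.
\end{itemize}
For $\alpha\in[1,2)$ put $a_n=\inf\{a>0:nG(a)\le1\}$. For $\alpha=2$ put
$a_n^2=n\operatorname{Var}(U)$ if the variance is finite, and otherwise choose
$a_n\to\infty$ with $a_n^2\sim n\E[U^2\ind_{\{U\le a_n\}}]$. With
$w_n=\E[U\ind_{\{U\le a_n\}}]$, the natural normalization is
\begin{equation}\label{eq:kappa}
\kappa_n=1\quad\text{if }\alpha\in[0,1),\qquad\qquad
\kappa_n=nw_n/a_n\quad\text{if }\alpha\in[1,2].
\end{equation}
The next statement gathers results of Bordenave, Caputo and Chafa\"{\i}; see
\cite{BCC10} and \cite[Theorems 1.3--1.5]{BCC}.

\begin{theorem}[Known sufficient conditions]\label{th:known}
Suppose that $\alpha=2$ and $\cL$ has finite variance, or that
$\cL\in\dD_\alpha$ with $\alpha\in(0,2)$. If $\alpha=1$, suppose also that
\begin{equation}\label{eq:extra}
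\liminf_{n\to\infty}w_{\lfloor n^\eps\rfloor}/w_n>0
\quad\text{for some }\eps\in(0,1/2).
\end{equation}
Then, with $\kappa_n$ as in \eqref{eq:kappa}, $\mu_{\kappa_nK}$ converges weakly
to $\nu_\alpha$.
\end{theorem}

Condition \eqref{eq:extra} fails, for instance, if
$G(t)\sim t^{-1}e^{\sqrt{\log t}}$. The semicircle limit for tails of index $2$
is conjectured in \cite{BCC}, where $\nu_0$ appears only as the limit of
$\nu_\alpha$ as $\alpha\downarrow0$. Later work allows the law of the weights to
depend on $n$. Collevecchio and Jung \cite{CJ} prove convergence in probability
when the row sums converge to the law of a driftless subordinator with infinite
L\'evy measure. Chi \cite{Chi} and Chen, Chen and Zhu \cite{CCZ} treat sparse
random graphs. For non-Hermitian matrices with rows of unit Euclidean norm,
Heiny and Louvaris \cite{HL} give sufficient conditions on the whole range
$\alpha\in[0,2]$. We know of no earlier result that recovers the tail of $\cL$
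from the spectrum of $K$. Our main result determines the domain of attraction
of each $\nu_\alpha$.

\begin{theorem}[Domains of attraction, {$\alpha\in[0,2]$}]\label{th:main}
For every $\alpha\in[0,2]$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\cL\in\dD_\alpha$.
\item[(b)] There are constants $\kappa_n>0$ such that a.s.\
$\mu_{\kappa_nK}\wto\nu_\alpha$.
\item[(c)] There are constants $\kappa_n>0$ such that
$\E\mu_{\kappa_nK}\wto\nu_\alpha$.
\end{enumerate}
In that case one may take $\kappa_n$ as in \eqref{eq:kappa}, and \textup{(b)}
holds for every coupling of the matrices of different sizes.
\end{theorem}

We prove (a)$\Rightarrow$(b) in Section~\ref{sec:direct} and
(c)$\Rightarrow$(a) in Section~\ref{sec:converse}. The implication
(b)$\Rightarrow$(c) is dominated convergence. The converse comes from a
statement in which the limit is not prescribed. For $\alpha\in[0,1)$, the second
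moment of $\nu_\alpha$ is
\begin{equation}\label{eq:gamma}
\gamma(\alpha)=(1-\alpha)\int_0^1
\frac{d\theta}{\theta^\alpha+(1-\theta)^\alpha}.
\end{equation}
For $\alpha>0$ this is the double integral in the proof of
\cite[Theorem 1.7(i)]{BCC}, written in the coordinates
$(\theta s,(1-\theta)s)$.

\begin{theorem}[Arbitrary limits]\label{th:any}
Suppose that $\E\mu_{\kappa_nK}\wto\mu$ for some $\kappa_n>0$ and some
probability measure $\mu\ne\delta_0$. Then $\kappa_n$ has a limit
$\kappa\in(0,\infty]$.
\begin{enumerate}
\item[(i)] If $\kappa=\infty$, then $\cL\in\dD_\alpha$ for some
$\alpha\in[1,2]$, and $\mu$ is a dilate of $\nu_\alpha$.
\item[(ii)] If $\kappa<\infty$, rescale so that $\kappa=1$. Then
$M_1(\mu)=\gamma(\alpha)$ for some $\alpha\in[0,1)$, and for any such $\alpha$,
\[
\cL\in\dD_\alpha\iff\mu=\nu_\alpha\iff
M_k(\mu)=O(k^{-\alpha})\text{ as }k\to\infty.
\]
\end{enumerate}
\end{theorem}

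One question is left open. We do not know whether, in case (ii), there is a law
$\cL$ for which the three conditions fail. By Theorem~\ref{th:main}, its LSD
would not be a dilate of any $\nu_\beta$.

In case (i) the row sums obey a law of large numbers, and $K$ can be replaced by
a matrix with independent entries. For the necessity problem for such matrices
with a semicircle limit, see Chin \cite{Chin}. Most of the work is in case (ii).
For self-normalized sums, the convergence of one moment forces regular
variation, by a Laplace transform argument \cite{Br,FJT}. We borrow this first
step. Since each edge belongs to two rows, it leads here to a nonlinear
equation, \eqref{eq:key}, for the scaling limits of $\phi$ at $0$. We find a
quantity which is monotone along the solutions of this equation, and constant
only on the power function (Proposition~\ref{prop:mono}). We then show that its
total variation vanishes by looking at the edge of the spectrum.

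\subsubsection*{Edge of the LSD}
The last step needs the exact behavior of the high moments of $\nu_\alpha$. The
lower bound $M_k(\nu_\alpha)\ge\delta k^{-\alpha}$ is
\cite[Theorem 1.7(i)]{BCC}, where it is obtained by trapping the walk on a heavy
edge. As for heavy-tailed conductances on $\mathbb Z^d$ \cite{BaCe}, the escape
from such a trap is governed by an effective conductance.

\begin{theorem}[Return probabilities on the PWIT]\label{th:edge}
Let $\alpha\in(0,1)$, and let $C,C'$ be independent copies of the effective
conductance from the root of the PWIT to infinity. Then
$A_\alpha=\E[(C+C')^{-\alpha}]$ is finite and positive, and
\[
M_k(\nu_\alpha)\sim\Gamma(1+\alpha)A_\alpha\,k^{-\alpha}
\qquad\text{as }k\to\infty .
\]
\end{theorem}

\subsubsection*{Concentration}
For matrices with independent entries, the ESD is concentrated because
resampling a row is a perturbation of rank two \cite{GL,BCCnh}. For $K$,
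resampling a row changes every $\rho_j$, and it is noted in
\cite[Section 3.2]{BCC} that this estimate is not available. The theorems of
\cite{BCC} are stated with almost sure convergence, but what is estimated there
is the $L^1$ distance between Stieltjes transforms. We use only convergence in
mean from \cite{BCC}, and obtain almost sure convergence from the following
bound. For $f\in C^1_c(\mathbb R)$, put
$\|f\|_*=\int|f'|+\sup_x|xf'(x)|$.

\begin{theorem}[Concentration for arbitrary weights]\label{th:conc}
For each $p\ge2$ there is a constant $c_p$, depending only on $p$, such that for
all $n$, $\cL$, $\kappa>0$ and $f\in C_c^1(\mathbb R)$,
\[
\Big\|\int f\,d\mu_{\kappa K}-\E\int f\,d\mu_{\kappa K}\Big\|_{L^p}
\le\frac{c_p\|f\|_*}{\sqrt n}.
\]
\end{theorem}

Theorems~\ref{th:edge} and~\ref{th:conc} are proved in Sections~\ref{sec:edge}
and~\ref{sec:conc}.

\section{The Poisson weighted infinite tree}\label{sec:pwit}

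In this section $\alpha\in(0,1)$.

\subsection{The tree and its effective conductance}
The vertices of the PWIT are the finite words over $\{1,2,\dots\}$, and the root
is the empty word $\eset$. Independently for each $v$, the edges from $v$ to its
children carry conductances $\xi_{v1}>\xi_{v2}>\cdots$, which form a Poisson
process of intensity $\alpha x^{-\alpha-1}dx$ on $(0,\infty)$. Let $\xi(u,v)$ be
the conductance between $u$ and $v$, equal to $0$ for non-neighbors, and let
$\rho(u)=\sum_v\xi(u,v)<\infty$. The matrix
$\mathbf S(u,v)=\xi(u,v)/\sqrt{\rho(u)\rho(v)}$ is a self-adjoint contraction on
$\ell^2$, and $\nu_\alpha$ is the expectation of its spectral measure at $\eset$
\cite[Sections 2.3 and 3.1]{BCC}. The moments of $\nu_\alpha$ are the annealed
return probabilities of the walk. In particular the odd moments vanish.

For $z\ge1$ and $f$ real with finite support, set
\[
\cE_z(f)=z\sum_u\rho(u)f(u)^2-\sum_{u,v}\xi(u,v)f(u)f(v),\qquad
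Y(z)=\inf_{f(\eset)=1}\cE_z(f).
\]
Then $\cE_1$ is the Dirichlet energy, and $C=Y(1)$ is the effective conductance
to infinity. Exchanging two infima shows that $Y(z)\downarrow C$ as
$z\downarrow1$. Since $\cE_z(f)$ is the quadratic form of $z-\mathbf S$ at
$\sqrt\rho f$, we have
\begin{equation}\label{eq:var}
(z-\mathbf S)^{-1}(\eset,\eset)=\rho(\eset)/Y(z),\qquad z>1.
\end{equation}
The same definitions and the same identity apply to the finite network $X$, at
any vertex $i$ with $\rho_i>0$.

Let $T_R$ be the set of words of length at most $R$ over $\{1,\dots,R\}$. Let
$C_R$ be the minimum of $\cE_1(f)$ over functions supported in $T_R$ with
$f(\eset)=1$ and $0\le f\le1$. Truncation to $[0,1]$ does not increase $\cE_1$,
so $C_R\downarrow C$ as $R\to\infty$.

\subsection{Local convergence along subsequences}
We need the local convergence of \cite[Section 2]{BCC} along a subsequence of
sizes, without regular variation of $G$. The argument is the one given there;
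see also \cite{CJ}.

\begin{lem}[Convergence to two independent trees]\label{le:local}
Consider a sequence of pairs $(n,a)$ with $n\to\infty$ and
\begin{equation}\label{eq:stable}
n\phi(s/a)\to\Gamma(1-\alpha)s^\alpha\qquad\text{for all }s>0.
\end{equation}
For each $R$ there are random injections $\iota$ of two disjoint copies of $T_R$
into $\{1,\dots,n\}$, sending the roots to $1$ and $2$, such that the variables
$U_{\iota u,\iota v}/a$ and $\rho_{\iota u}/a$ converge jointly in law to the
variables $\xi(u,v)$ and $\rho(u)$ of two independent PWITs. Moreover,
$\E\mu_K\wto\nu_\alpha$ along the sequence.
\end{lem}

\begin{proof}
Note that $a\to\infty$. Since $\phi(s)/s$ is the Laplace transform of $G$, the
continuity theorem gives
\[
n\E[\min(U/a,x)]=n\int_0^xG(ay)\,dy\to\frac{x^{1-\alpha}}{1-\alpha}.
\]
By monotonicity, $nG(ax)\to x^{-\alpha}$. Hence the point process of $n-O(1)$
independent weights divided by $a$ converges to the Poisson process above. The
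sum of these weights converges jointly with it, because the display controls the
sum of the small ones.

Declare $1$ and $2$ used, and treat the vertices $u$ of the two trees in
breadth-first order. At step $u$, reveal the weights from $\iota u$ to the
unused vertices. If $u$ is not a leaf, send its children to the endpoints of the
$R$ heaviest of these edges, breaking ties uniformly at random, and declare
these endpoints used. Given the past, the weights revealed at a step are
i.i.d.\ with law $\cL$, and the new endpoints are uniform among the unused
vertices.

It remains to see that an edge or loop inside the image of $\iota$ which is not
a tree edge has weight $o(a)$ in probability. If it is never revealed, its
weight has law $\cL$. Otherwise it is revealed at some step $u$, and its other
endpoint is chosen at a later step. For each $\delta>0$, the number of weights
larger than $\delta a$ revealed at step $u$ is tight. So the later steps select
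one of their endpoints with probability tending to $0$.

In particular, the probability that the walk follows a given path in
$\iota(T_R)$ converges in law to the corresponding probability on the PWIT. On
the PWIT, the probability of leaving $T_R$ within a fixed number of steps tends
to $0$ as $R\to\infty$. Hence all moments of $\E\mu_K$ converge to those of
$\nu_\alpha$.
\end{proof}

\subsection{Return probabilities: Proof of Theorem \ref{th:edge}}\label{sec:edge}
For $\mu$ supported in $[-1,1]$ and $z>1$, write
$m_\mu(z)=\int(z-x)^{-1}\mu(dx)$. We show that
\begin{equation}\label{eq:edge}
\lim_{\eps\downarrow0}\,(2\eps)^{1-\alpha}m_{\nu_\alpha}(1+\eps)
=\Gamma(1-\alpha)\Gamma(1+\alpha)A_\alpha\in(0,\infty).
\end{equation}
Since $m_{\nu_\alpha}(z)=\sum_kM_k(\nu_\alpha)z^{-2k-1}$ and $M_k$ is
nonincreasing, the theorem then follows from Karamata's Tauberian theorem for
power series \cite[Corollary 1.7.3]{BGT}.

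Fix $z=1+\eps$ and write $Y=Y(z)$. Minimizing separately on each subtree of the
root gives
\[
Y=\sum_{j\ge1}\psi(\xi_j,Y_j),\qquad
\psi(x,y)=\min_{r\in\mathbb R}\{zx-2xr+(zx+y)r^2\}=zx-\frac{x^2}{zx+y},
\]
where the $Y_j$ are independent copies of $Y$, independent of $(\xi_j)$. We have
$\psi(x,y)\ge\eps x$ and $\psi(x,y)\ge(x^{-1}+y^{-1})^{-1}$. The first bound
gives $\E Y^{-1}<\infty$, because $\xi_j^{-\alpha}$ has a Gamma law. The second
bound, used for $j=1,2$, gives
\[
Y^{-1}\le\tfrac14\big(\xi_1^{-1}+Y_1^{-1}+\xi_2^{-1}+Y_2^{-1}\big).
\]
Hence $\E Y^{-1}\le\frac12\E[\xi_1^{-1}+\xi_2^{-1}]$, uniformly in $\eps$. By
monotone convergence $\E C^{-1}<\infty$. As $C\le\rho(\eset)<\infty$, we get
$0<A_\alpha<\infty$.

By \eqref{eq:var}, $m_{\nu_\alpha}(z)=\E\sum_j\xi_j/Y$. The Mecke formula for
the marked process $(\xi_j,Y_j)$ and a change of variable yield
\[
\eps^{1-\alpha}m_{\nu_\alpha}(1+\eps)
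=\int_0^\infty\alpha x^{-\alpha}\,
\E\Big[\frac1{Y+\psi(x/\eps,Y')}\Big]dx,
\]
where $Y'$ is computed on an independent tree. The denominator is at least
$C+x$, and it tends to $C+2x+C'$ as $\eps\downarrow0$. For $b>0$,
\[
\int_0^\infty\frac{\alpha x^{-\alpha}}{x+b}\,dx
=\Gamma(1-\alpha)\Gamma(1+\alpha)b^{-\alpha}.
\]
Since $\E C^{-\alpha}<\infty$, dominated convergence proves \eqref{eq:edge}.
\qed

\section{Convergence of the empirical spectral distributions}\label{sec:direct}

\subsection{Diagonal rescalings}
The following estimate combines the rank inequality with a trace version of
Ostrowski's bound for congruences \cite{Os}. The norm $\|\cdot\|_*$ is invariant
under dilations, so the estimate is the same on all scales.

\begin{lem}[Diagonal congruence]\label{le:diag}
Let $A,A'$ be real symmetric $n\times n$ matrices, and let
$I\subset\{1,\dots,n\}$. Suppose that $A'_{i,j}=b_iA_{i,j}b_j$ for $i,j\in I$,
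with $b_i>0$. Then, for $f\in C^1_c(\mathbb R)$,
\[
|\tr f(A')-\tr f(A)|\le\|f\|_*\Big(2|I^c|+\sum_{i\in I}|\log b_i^2|\Big).
\]
\end{lem}

\begin{proof}
Put $b_i=1$ for $i\notin I$, $B=\operatorname{diag}(b_i)$ and $A_t=B^tAB^t$. The
matrix $A'-A_1$ has rank at most $2|I^c|$. By interlacing,
$|\tr f(A')-\tr f(A_1)|\le2|I^c|\int|f'|$. Moreover,
\[
\frac{d}{dt}\tr f(A_t)=\sum_i\log (b_i^2)\,\big(A_tf'(A_t)\big)_{i,i},
\]
and each diagonal entry on the right is bounded by $\sup|xf'(x)|$.
\end{proof}

Suppose that $\rho_1/r_n\to1$ in probability for some constants $r_n$. Apply the
lemma to $\kappa_nX/r_n$ and $\kappa_nS$, with $b_i^2=r_n/\rho_i$ and
$I=\{i:|\log(\rho_i/r_n)|\le2\}$. For any sequence $\kappa_n$, this gives
\begin{equation}\label{eq:transfer}
\E\Big|\int f\,d\mu_{\kappa_nK}-\int f\,d\mu_{\kappa_nX/r_n}\Big|
\le\|f\|_*\,\E\min\big(2,|\log(\rho_1/r_n)|\big)\longrightarrow0.
\end{equation}

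\subsection{Concentration: Proof of Theorem \ref{th:conc}}\label{sec:conc}
By dilation invariance we may take $\kappa=1$. Let $F=\tr f(S)$. Let $S^{(i)}$
be the analogue of $S$ for the network with vertex $i$ deleted, and let
$F_i=\tr f(S^{(i)})$. Put
\[
Z_i=\sum_{j\ne i}K_{j,i},\qquad I=\{j\ne i:K_{j,i}\le1/2\}.
\]
For $j,l\in I$ we have $S_{j,l}=b_jS^{(i)}_{j,l}b_l$ with $b_j^2=1-K_{j,i}$.
Also $|I^c|\le1+2Z_i$ and $\sum_{j\in I}|\log b_j^2|\le2Z_i$. Adding a zero row
and column to $S^{(i)}$ changes $F_i$ by $f(0)$. So Lemma~\ref{le:diag} gives
\begin{equation}\label{eq:delete}
|F-F_i|\le6\|f\|_*(1+Z_i).
\end{equation}

Finner's inequality \cite{Fi} states that
$\E\prod g_j\le\prod(\E g_j^2)^{1/2}$ for nonnegative functions $g_j$ of
independent variables, provided each variable enters at most two of them. Here
$K_{j,i}$ depends only on row $j$, and each weight lies in at most two rows. By
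exchangeability, $\E K_{j,i}\le1/n$ for $j\neq i$. Hence
\[
\E e^{Z_i}\le\prod_{j\ne i}\big(\E e^{2K_{j,i}}\big)^{1/2}
\le\Big(1+\frac{e^2-1}n\Big)^{n/2}\le e^4 .
\]

Let $\E_i$ denote conditional expectation given $(U_{j,l})_{j,l\le i}$. Since
$F_i$ does not involve the edges at $i$, we have
$(\E_i-\E_{i-1})F=(\E_i-\E_{i-1})(F-F_i)$. By the last two displays, these
martingale differences are bounded in $L^p$ by $c'_p\|f\|_*$. The inequalities
of Burkholder and Minkowski give $\|F-\E F\|_{L^p}\le c_p\|f\|_*\sqrt n$. \qed

\subsection{The second moment}
Write $\gamma_n=M_1(\E\mu_K)$. Taking $f(x)=x^2$ on $[-1,1]$ in
\eqref{eq:delete}, we see that $n\gamma_n-(n-1)\gamma_{n-1}$ is bounded. Thus
\begin{equation}\label{eq:slow}
\gamma_n-\gamma_{n-1}\to0.
\end{equation}
If $\Phi$ is smooth, concave and increasing, with $\Phi(0+)=\Phi'(\infty)=0$,
define a symmetric measure on $(0,\infty)^2$ by
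\[
J_\Phi(du,dv)=-\Phi''(u+v)\,du\,dv.
\]
Its marginals are $\Phi'(u)\,du$, and
\begin{equation}\label{eq:J}
J_\Phi(u\vee v\le s)=2\Phi(s)-\Phi(2s),\qquad J_\Phi(u\wedge v\le s)=\Phi(2s).
\end{equation}
We also record that, for $\delta>0$,
\begin{equation}\label{eq:G}
2\phi(s)-\phi(2s)=\E[(1-e^{-sU})^2]\le G(\delta/s)+\delta\phi(s).
\end{equation}
Finally, for $\alpha\in[0,1)$, $\cL\in\dD_\alpha$ if and only if $\phi$ is
regularly varying of index $\alpha$ at $0$ \cite[Corollary 8.1.7]{BGT}.

\begin{lem}[Moments and Laplace transform]\label{le:mom}\
\begin{enumerate}
\item[(i)] $\gamma_n\to\gamma$ if and only if
$y^{-1}J_\phi(\phi(u)+\phi(v)\le y)\to\gamma$ as $y\downarrow0$. In that case
$\gamma\le1/2$, and the limit points of $\phi(2s)/\phi(s)$ as $s\downarrow0$ lie
in $[2-2\gamma,2-\gamma]$.
\item[(ii)] $\gamma_n\to1/2$ if and only if $\cL\in\dD_0$.
\item[(iii)] $\gamma_n\le n(2\phi(s)-\phi(2s))+2e^{-n\phi(s)}+o(1)$, uniformly
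in $s>0$.
\item[(iv)] $M_k(\E\mu_K)\ge(n-1)G(t)(1-\phi(k/t))^{2n}$ for all $k\ge1$ and
$t>0$.
\end{enumerate}
\end{lem}

\begin{proof}
The variables $U_{1,2}$, $\rho_1-U_{1,2}$ and $\rho_2-U_{1,2}$ are independent,
and the last two are sums of $n-1$ weights. We have
$K_{1,2}=\int_0^\infty U_{1,2}e^{-u\rho_1}du$ and $\E K_{1,1}\to0$. Writing
$x=\phi(u)$ and $x'=\phi(v)$, we obtain
\begin{equation}\label{eq:second}
\gamma_n=(n-1)\int\big[(1-x)(1-x')\big]^{n-1}dJ_\phi+o(1).
\end{equation}
Under $J_\phi$, each of $x$ and $x'$ is distributed as Lebesgue measure on
$(0,\dP(U>0))$. Splitting the integral according to whether $u\vee v\le s$
gives (iii).

The integral in \eqref{eq:second} is the Laplace transform, at $n-1$, of the
image of $J_\phi$ under $-\log[(1-x)(1-x')]$. This function is at least $x+x'$,
and is equivalent to $x+x'$ near $0$. The equivalence in (i) is therefore
Karamata's Tauberian theorem \cite[Section 1.7]{BGT}. For $y=\phi(s)$,
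\begin{equation}\label{eq:incl}
\{x+x'\le y\}\subset\{u\vee v\le s\}\subset\{x+x'\le2y\}
\subset\{u\wedge v\le s\}.
\end{equation}
With \eqref{eq:J}, this gives the bounds on $\phi(2s)/\phi(s)$. Expanding the
square, we also get
\begin{equation}\label{eq:square}
0\le n\int\big[(1-x)^n-(1-x')^n\big]^2dJ_\phi\le1-2\gamma_{n+1}+o(1),
\end{equation}
so $\gamma\le1/2$.

If $\phi$ is slowly varying, the last two inclusions in \eqref{eq:incl} give
$J_\phi(x+x'\le2y)\sim y$, so $\gamma_n\to1/2$. Conversely, suppose that
$\gamma_n\to1/2$. For $\delta>0$, \eqref{eq:square} with $n=\lfloor1/y\rfloor$
shows that $J_\phi(x\le y,\ x'>(1+\delta)y)=o(y)$. Thus, for $y=\phi(s)$,
\[
\phi(2s)-\phi(s)=J_\phi(x\le y<x')\le\delta y+o(y).
\]
So the monotone function $\phi$ is slowly varying. This proves (ii).

For (iv), use $(K^{2k})_{1,1}\ge\sum_{j\ge2}(K_{1,j}K_{j,1})^k$. On
$\{U_{1,2}>t\}$ we have $K_{1,2}\ge e^{-(\rho_1-U_{1,2})/t}$, and similarly for
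$K_{2,1}$. The independence above gives the bound.
\end{proof}

\subsection{Sufficiency: Proof of Theorem \ref{th:main}, (a)$\Rightarrow$(b)}
Apply Theorem~\ref{th:conc} with $p=4$ and the Borel--Cantelli lemma to a
countable dense family of test functions. It is then enough to prove that
$\E\mu_{\kappa_nK}\wto\nu_\alpha$.

\emph{Case $\alpha=0$.} For a slowly varying tail, the ratio of the maximum to
the sum, here $\max_jK_{1,j}$, tends to $1$ in probability (\cite{Da}; see
\cite[Section 8.15]{BGT}). We have $\tr K^4\ge\sum_{i,j}(K_{i,j}K_{j,i})^2$, and
$ab(1-ab)\le a(1-a)+b(1-b)$ on $[0,1]^2$. Hence
\[
\E\int(x^2-x^4)\,d\mu_K\le2\,\E\sum_jK_{1,j}(1-K_{1,j})\to0.
\]
Every limit point of $\E\mu_K$ is thus supported in $\{-1,0,1\}$. Its mean is
$\lim\E K_{1,1}=0$, and its second moment is $1/2$ by Lemma~\ref{le:mom}(ii). So
it is $\nu_0$.

\emph{Case $\alpha\in(0,1)$.} Choose $a$ with $n\phi(1/a)=\Gamma(1-\alpha)$, and
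apply Lemma~\ref{le:local}.

\emph{Case $\alpha\in[1,2]$.} With $r_n=nw_n$, we have $\rho_1/r_n\to1$ in
probability. For $\alpha>1$ this is the law of large numbers. For $\alpha=1$ it
holds because $(\rho_1-r_n)/a_n$ is tight and $r_n/a_n\to\infty$; this part of
\cite[Section 3.4]{BCC} does not use \eqref{eq:extra}. By \eqref{eq:transfer},
it suffices to show that $\E\mu_{X/a_n}\wto\nu_\alpha$. For $\alpha<2$ this is
the theorem of \cite{BAG}; see \cite[Theorem 1.2]{BCC}. For finite variance it
is Wigner's theorem.

Let $\cL\in\dD_2$ have infinite variance. Then $n/a_n^2\to0$, and for each
$\eps>0$,
\[
nG(\eps a_n)\to0,\qquad na_n^{-2}\E[U^2\ind_{\{U\le\eps a_n\}}]\to1.
\]
The same holds for some sequence $\eps_n\to0$. Replacing the entries larger than
$\eps_na_n$ by $0$ is a perturbation of expected rank $o(n)$, and centering is a
perturbation of rank one. After division by $a_n$, the new entries are centered,
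bounded by $\eps_n$, and of variance $(1+o(1))/n$. The semicircle law under the
Lindeberg condition \cite[Theorem 2.9]{BS} applies. \qed

\section{Recovering the weights from the spectrum}\label{sec:converse}

In this section we assume that $\E\mu_{\kappa_nK}\wto\mu\ne\delta_0$.

\subsection{The two regimes}

\begin{prop}[Dichotomy for the normalization]\label{prop:dich}
Either $\gamma_n\to0$ and $\kappa_n\to\infty$, or $\mu$ has compact support and
$\kappa_n\to\max\{|x|:x\in\operatorname{supp}\mu\}$.
\end{prop}

\begin{proof}
If $\gamma_n\to0$, then $\E\mu_K\wto\delta_0$, and so $\kappa_n\to\infty$.
Suppose that $\limsup\gamma_n>0$. By tightness, $\kappa_n$ is then bounded along
a subsequence, so $\mu$ has compact support. Rescale so that the maximum in the
statement is $1$. Then $\liminf\kappa_n\ge1$. By considering subsequences along
which $\kappa_n$ converges in $[1,\infty]$, we get, for each $k\geq1$,
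\begin{equation}\label{eq:Mk}
M_k(\E\mu_K)-\kappa_n^{-2k}M_k(\mu)\to0.
\end{equation}

Take a subsequence along which $\gamma_n\to g>0$. Choose $L$ with
$2e^{-L}\le g/2$, put $\delta=g/(4L)$, and define $x_n$ by
$n\phi(\delta/x_n)=L$. Lemma~\ref{le:mom}(iii) and \eqref{eq:G} give
$\liminf nG(x_n)\ge g/4$. The functions $s\mapsto n\phi(s/x_n)$ are concave and
bounded by $L\max(1,s/\delta)$. Along a further subsequence they converge to a
concave function $\Psi$. Let $d=\lim_{s\to\infty}\Psi(s)/s<\infty$.

We now look at the matrices of size $N=\lfloor tn\rfloor$, for fixed
$t\in(0,1]$. By Lemma~\ref{le:mom}(iv), \eqref{eq:Mk} and $M_k(\mu)\le1$,
\[
\liminf\kappa_N^{-2k}\ge\tfrac14tg\,e^{-2t\Psi(k)}.
\]
Letting $k\to\infty$ gives $\limsup\kappa_N\le e^{td}$. Combine this with
\eqref{eq:Mk} for $k=1$ and with Lemma~\ref{le:mom}(iii) at $s=\sigma/(tx_n)$,
where $\sigma>0$. We get
\[
M_1(\mu)e^{-2td}\le t\big(2\Psi(\sigma/t)-\Psi(2\sigma/t)\big)
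+2e^{-t\Psi(\sigma/t)}.
\]
As $t\downarrow0$, this becomes $M_1(\mu)\le2e^{-d\sigma}$. Since $\sigma$ is
arbitrary, $d=0$. The case $t=1$ now gives $\kappa_n\to1$ along our subsequence,
and so $g=M_1(\mu)$.

Thus the limit points of $\gamma_n$ lie in $\{0,M_1(\mu)\}$. By \eqref{eq:slow}
they form an interval. Hence $\gamma_n\to M_1(\mu)$, and $\kappa_n\to1$ by
\eqref{eq:Mk}.
\end{proof}

\subsection{Diverging normalization: Proof of Theorem \ref{th:any}(i)}
Let $h(x)=x^2/(1+x^2)$, and consider the decreasing functions
\[
V(t)=\E h(U/t),\qquad \Theta_n(t)=\E\int h\,d\mu_{X/t}.
\]

\begin{lem}[Tail of the ESD and tail of the entries]\label{le:tail}
We have $\Theta_n(t)\le nV(t)$. If $\E U^2=\infty$, $v>0$ is fixed and
$nV(t_n)=v$, then $\liminf\Theta_n(t_n)\ge v-5v^2$.
\end{lem}

\begin{proof}
The function $r\mapsto r/(1+r)$ is concave and subadditive on $[0,\infty)$.
Hence $h(A)_{1,1}\le\sum_jh(A_{1,j})$ for every symmetric $A$. This gives the
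upper bound.

For the lower bound, let $A_{i,j}=U_{i,j}/t_n-c_n$, where
$c_n=\E[U/t_n\mid U\le t_n]$. This is a rank one perturbation of $X/t_n$, so
$\Theta_n(t_n)=\E h(A)_{1,1}+o(1)$. Note that
\[
nG(t_n)\le2v,\qquad nt_n^{-2}\E[U^2\ind_{\{U\le t_n\}}]\le2v.
\]
Since $\E U^2=\infty$, we have
$(\E[U\ind_{\{U\le t\}}])^2=o(\E[U^2\ind_{\{U\le t\}}])$, by splitting at a fixed
level and using Cauchy--Schwarz. So $nc_n^2\to0$. As $\sqrt h$ is $1$-Lipschitz,
it follows that $n\E h(A_{1,2})\to v$.

For every vector $y$,
\[
h(A)_{1,1}=\langle Ae_1,(1+A^2)^{-1}Ae_1\rangle
\ge2\langle Ae_1,y\rangle-|y|^2-|Ay|^2 .
\]
For $j\ge2$, let $h_j=h(A_{1,j})$, and let $\chi_j$ be the indicator that
$U_{j,i}\le t_n$ for all $i\ge2$. Take $y_1=0$ and
$y_j=\chi_jA_{1,j}/(1+A_{1,j}^2)$. Then
$\langle Ae_1,y\rangle=(Ay)_1=\sum\chi_jh_j$ and $|y|^2=\sum\chi_jh_j(1-h_j)$.
With all indices at least $2$, we get
\[
h(A)_{1,1}\ge\sum_j\chi_jh_j-\sum_{j\ne l}h_jh_l-\sum_i(Ay)_i^2 .
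\]
The $\chi_j$ are independent of the first row, and $\dP(\chi_j=0)\le2v$. So the
first two terms have total expectation at least $v-3v^2-o(1)$. For $j\ne l$,
conditionally on $\chi_j\chi_l=1$, the entries $A_{i,j}$ and $A_{i,l}$ are
independent and centered. Hence the cross terms in $\E(Ay)_i^2$ vanish, and
\[
\E\sum_i(Ay)_i^2\le\sum_{i,j}\E[A_{i,j}^2\chi_j]\,\E h_j\le2v^2+o(1).\qedhere
\]
\end{proof}

Suppose that $\kappa_n\to\infty$, so that $\gamma_n\to0$. By
Lemma~\ref{le:mom}(i), the monotone function $\phi(s)/s$ is slowly varying at
$0$. Define $r_n$ by $n\phi(1/r_n)=1$. Then $\E e^{-s\rho_1/r_n}\to e^{-s}$, so
$\rho_1/r_n\to1$ in probability. By \eqref{eq:transfer}, $\E\mu_{X/x_n}\wto\mu$,
where $x_n=r_n/\kappa_n$. If $\E U^2<\infty$, then $\cL\in\dD_2$. We may
therefore assume that $\E U^2=\infty$.

For $\eta>0$ we have
$\Theta_n(\eta x_n)\to\Theta(\eta):=\int h(x/\eta)\mu(dx)>0$, and
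$\Theta(\eta)\to0$ as $\eta\to\infty$. Fix $\delta>0$. For all large $\eta$, the
number $v=(1+\delta)\Theta(\eta)$ satisfies $v-5v^2>\Theta(\eta)$.
Lemma~\ref{le:tail} then forces $t_n<\eta x_n$ for large $n$. Together with the
upper bound of that lemma, this gives
\[
\Theta(\eta)\le\liminf_n nV(\eta x_n)\le\limsup_n nV(\eta x_n)
\le(1+\delta)\Theta(\eta).
\]
In particular $x_n\to\infty$. For large $t$, let $n$ be the last index with
$\eta x_n\le t$. Then $t<\eta x_{n+1}$, and $n\to\infty$ with $t$. By
monotonicity of $V$, for $\lambda>1$,
\[
\frac1{1+\delta}\frac{\Theta(\lambda\eta)}{\Theta(\eta)}
\le\liminf_{t\to\infty}\frac{V(\lambda t)}{V(t)}
\le\limsup_{t\to\infty}\frac{V(\lambda t)}{V(t)}
\le(1+\delta)\frac{\Theta(\lambda\eta)}{\Theta(\eta)}.
\]
Since $\delta$ is arbitrary, the ratio $V(\lambda t)/V(t)\in[\lambda^{-2},1]$
converges. So $V$ is regularly varying, of some index $-\alpha\in[-2,0]$. Since
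$V(t)\le2\phi(1/t)$, we have $\alpha\ge1$.

Now $V(\sqrt y)=\E[U^2/(y+U^2)]$ is a Stieltjes transform. By Karamata's theorem
for this transform \cite[Theorem 1.7.4]{BGT}, $\E[U^2\ind_{\{U\le t\}}]$ is
regularly varying of index $2-\alpha$. This means that $\cL\in\dD_\alpha$: by
definition if $\alpha=2$, and by \cite[Theorem VIII.9.2]{Fe} otherwise. Finally,
$\mu$ is a dilate of $\nu_\alpha$ by (a)$\Rightarrow$(b) and convergence of
types. \qed

\subsection{Scaling limits of the Laplace transform}
In this subsection and the next, we assume that
\begin{equation}\label{eq:standing}
\E\mu_K\wto\mu,\qquad M_1(\mu)=\gamma=\gamma(\alpha),\qquad\alpha\in(0,1).
\end{equation}
Then $0<\gamma<1/2$, by \eqref{eq:gamma} and the inequality
$4/(a+b)\le1/a+1/b$. For a function $\Phi$ and $s>0$, write
\[
\Phi_s(x)=\Phi(sx)/\Phi(s).
\]
The functions $\phi_s$ are holomorphic on $\{\Re x>0\}$, and bounded there by
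$4\max(1,|x|)$. Let $\Omega$ be the set of their limit points as $s\downarrow0$,
for locally uniform convergence. By Montel's theorem, $\Omega$ is nonempty and
compact, and derivatives converge too. The set $\Omega$ is invariant under
$\Phi\mapsto\Phi_s$. Moreover, $\cL\in\dD_\alpha$ if and only if
$\Omega=\{x^\alpha\}$.

Every $\Phi\in\Omega$ is concave and nondecreasing, and for $x>0$,
\begin{equation}\label{eq:bounds}
\min(1,x)\le\Phi(x)\le\max(1,x),\quad
|\Phi''(x)|\le\frac{2\Phi(x)}{x^2},\quad
2-2\gamma\le\frac{\Phi(2x)}{\Phi(x)}\le2-\gamma .
\end{equation}
The first bound is concavity, the second comes from $y^2e^{-y}\le2(1-e^{-y})$,
and the third is Lemma~\ref{le:mom}(i). Hence $\Phi$ is an increasing bijection
of $(0,\infty)$ with $\Phi'(\infty)=0$. There is also $u_0\in(0,1)$ such that
$\Phi(u_0)\le1/2$ for all $\Phi\in\Omega$.

\begin{lem}[Constraints on scaling limits]\label{le:constraints}
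There is $c<\infty$ such that, for all $\Phi\in\Omega$,
\begin{align}
J_\Phi\big(\Phi(u)+\Phi(v)\le y\big)&=\gamma y,&&y>0,\label{eq:key}\\
\Phi(1/k)&\le c\,M_k(\mu),&&k\ge1.\label{eq:crude}
\end{align}
\end{lem}

\begin{proof}
Let $\phi_s\to\Phi$ along a sequence $s\downarrow0$. By scaling and
Lemma~\ref{le:mom}(i),
\[
J_{\phi_s}\big(\phi_s(u)+\phi_s(v)\le y\big)
=\phi(s)^{-1}J_\phi\big(\phi(u)+\phi(v)\le y\phi(s)\big)\to\gamma y.
\]
The regions on the left eventually lie in a fixed bounded square, because $\Phi$
is unbounded. The set $\{u\wedge v\le\delta\}$ has mass
$\phi_s(2\delta)\to\Phi(2\delta)$, which is small with $\delta$. On the rest of
the square the densities converge uniformly, and the indicators converge outside
a curve of measure zero. This proves \eqref{eq:key}.

Let $\delta=\gamma/3$. By \eqref{eq:G} and Lemma~\ref{le:mom}(i),
$G(\delta/s)\ge\delta\phi(s)$ for all small $s$. Apply Lemma~\ref{le:mom}(iv)
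with $n=\lfloor1/\phi(s)\rfloor$ and $t=\delta k/s$. In the limit,
\[
M_k(\mu)\ge\delta\,\Phi(1/k)\,e^{-2\Phi(1/\delta)}
\ge\delta e^{-2/\delta}\,\Phi(1/k).\qedhere
\]
\end{proof}

\subsection{A monotonicity formula}
The power function $x^\alpha$ solves \eqref{eq:key}, as one sees from
\eqref{eq:gamma} in the coordinates $(u,v)=(\theta s,(1-\theta)s)$. The next
result compares any other solution with it. Put
$H_\Phi(x)=\log(x^{-\alpha}\Phi(x))$.

\begin{prop}[Monotonicity formula]\label{prop:mono}
There are a constant $q>0$ and continuous functions $B:\Omega\to\mathbb R$ and
$D:\Omega\to[0,\infty)$ with the following properties. If $D(\Phi)=0$, then
$\Phi(x)=x^\alpha$ for $x\ge1$. For every $\Phi\in\Omega$, the function
$\Lambda(s)=qH_\Phi(s)+B(\Phi_s)$ satisfies
\[
\Lambda(a)-\Lambda(b)\ge\int_a^bD(\Phi_s)\,\frac{ds}s,\qquad0<a<b.
\]
\end{prop}

\begin{proof}
Let $\omega(r)=(1+r^\alpha)^{-2}$. Then $\omega(r)\le(1+r)^{-2\alpha}$ and
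$\omega''>0$. Also $\omega''(r)=O(r^{\alpha-2})$ at $0$ and
$\omega''(r)=O(r^{-2\alpha-2})$ at $\infty$.

\emph{Step 1: an inequality which is sharp for $x^\alpha$.}
Write $y=\Phi(u)+\Phi(v)$. Since
$\sqrt{\omega(v/u)}+\sqrt{\omega(u/v)}=1$, the Cauchy--Schwarz inequality gives
\[
\frac1y\le\frac{\omega(v/u)}{\Phi(u)}+\frac{\omega(u/v)}{\Phi(v)},
\]
with equality for $\Phi(x)=x^\alpha$. Integrate against $J_\Phi$ over
$\{\Phi(a)<y\le\Phi(b)\}$. By \eqref{eq:key} and symmetry,
\begin{equation}\label{eq:step1}
\frac\gamma2\log\frac{\Phi(b)}{\Phi(a)}
\le\int\ind_{\{\Phi(a)<y\le\Phi(b)\}}\frac{\omega(v/u)}{\Phi(u)}\,dJ_\Phi .
\end{equation}

\emph{Step 2: boundary terms.} We have
\[
\ind_{\{\Phi(a)<y\le\Phi(b)\}}=\ind_{\{a<u\le b\}}
+\ind_{\{u\le a,\,y>\Phi(a)\}}-\ind_{\{u\le b,\,y>\Phi(b)\}}.
\]
By scaling, the last two terms contribute $B_1(\Phi_a)-B_1(\Phi_b)$ to
\eqref{eq:step1}, where
\[
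B_1(\Phi)=\iint\ind_{\{u\le1,\ \Phi(u)+\Phi(v)>1\}}
\frac{\omega(v/u)}{\Phi(u)}\,|\Phi''(u+v)|\,du\,dv .
\]
By \eqref{eq:bounds}, the integrand is at most
\[
2u_0^{-1}u^{2\alpha-1}(u+v)^{-1-2\alpha}\,\ind_{\{u\le1,\ u+v>u_0\}}.
\]
This bound is integrable and does not depend on $\Phi$. By dominated
convergence, $B_1$ is finite and continuous on $\Omega$.

\emph{Step 3: the main term.} Two integrations by parts give
\[
\int_0^\infty\omega(v/u)|\Phi''(u+v)|\,dv
=\Phi'(u)-\frac1u\int_0^\infty\big(\Phi(u+ur)-\Phi(u)\big)\omega''(r)\,dr .
\]
Here we used $\omega(0)=1$, $\omega(\infty)=0$, and $r\omega'(r)\to0$ at $0$ and
at $\infty$. Divide by $\Phi(u)$ and integrate over $(a,b]$. Then
\eqref{eq:step1} becomes
\begin{equation}\label{eq:step3}
\int_a^b\!\int_0^\infty\big(\Phi_u(1+r)-1\big)\omega''(r)\,dr\,\frac{du}u
\le\Big(1-\frac\gamma2\Big)\log\frac{\Phi(b)}{\Phi(a)}
+B_1(\Phi_a)-B_1(\Phi_b).
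\end{equation}
For $\beta\in[0,1]$, let
$Q(\beta)=\int_0^\infty((1+r)^\beta-1)\omega''(r)\,dr$. The computation above
applies to $x^\alpha$, with equality throughout. This shows that
$1-\gamma/2=Q(\alpha)/\alpha$. Since $Q$ is strictly convex and $Q(0)=0$,
\[
q:=Q'(\alpha)-Q(\alpha)/\alpha>0 .
\]

\emph{Step 4: convexity.} Let $\pi(dr)=(1+r)^\alpha\omega''(r)\,dr$, and define
\begin{align*}
D(\Phi)&=\int_0^\infty\big(e^{H_\Phi(1+r)}-1-H_\Phi(1+r)\big)\,\pi(dr),\\
B_2(\Phi)&=\int_0^\infty\!\int_1^{1+r}H_\Phi(x)\,\frac{dx}x\,\pi(dr).
\end{align*}
By \eqref{eq:bounds}, $1\le\Phi(x)\le x$ and $|H_\Phi(x)|\le\log x$ for $x\ge1$.
So $D$ and $B_2$ are finite and continuous on $\Omega$, by dominated
convergence. Moreover $D\ge0$, and $D(\Phi)=0$ only if $H_\Phi=0$ on
$[1,\infty)$.

The inner integral in \eqref{eq:step3} equals
$Q(\alpha)+\int H_{\Phi_u}(1+r)\,\pi(dr)+D(\Phi_u)$. Write $H=H_\Phi$. Since
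$H_{\Phi_u}(x)=H(ux)-H(u)$,
\begin{align*}
\int_a^bH_{\Phi_u}(1+r)\,\frac{du}u
&=\int_1^{1+r}\big(H(bx)-H(ax)\big)\frac{dx}x\\
&=\big(H(b)-H(a)\big)\log(1+r)
+\int_1^{1+r}\big(H_{\Phi_b}(x)-H_{\Phi_a}(x)\big)\frac{dx}x .
\end{align*}
As $\int\log(1+r)\,\pi(dr)=Q'(\alpha)$, the left side of \eqref{eq:step3} is
\[
Q(\alpha)\log\frac ba+Q'(\alpha)\big(H(b)-H(a)\big)
+B_2(\Phi_b)-B_2(\Phi_a)+\int_a^bD(\Phi_u)\frac{du}u .
\]
The right side is
\[
Q(\alpha)\log\frac ba+\frac{Q(\alpha)}\alpha\big(H(b)-H(a)\big)
+B_1(\Phi_a)-B_1(\Phi_b).
\]
The proposition follows, with $B=B_1+B_2$.
\end{proof}

\subsection{Bounded normalization: Proof of Theorem \ref{th:any}(ii)}
The limit $\kappa$ exists by Proposition~\ref{prop:dich}. If $\kappa=1$, then
$\E\mu_K\wto\mu$, and $M_1(\mu)\in(0,1/2]$ by Lemma~\ref{le:mom}(i). The
function \eqref{eq:gamma} is continuous, equals $1/2$ at $0$, and tends to $0$
at $1$. So $M_1(\mu)=\gamma(\alpha)$ for some $\alpha\in[0,1)$.

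The first condition in (ii) implies the second by (a)$\Rightarrow$(b). The
second implies the third by Theorem~\ref{th:edge}, or trivially if $\alpha=0$.
If $\alpha=0$, the first condition holds by Lemma~\ref{le:mom}(ii). So we assume
\eqref{eq:standing} and $M_k(\mu)=O(k^{-\alpha})$. We fix $\Phi\in\Omega$, and
prove that $\Phi(x)=x^\alpha$.

\emph{Step 1: $\Phi$ is asymptotically a power at both ends.}
By \eqref{eq:crude} and monotonicity, there is a constant $c$ such that every
element of $\Omega$ is at most $cx^\alpha$ on $(0,1]$. Applied to $\Phi_b$ at
$x=a/b$, this gives $H_\Phi(a)-H_\Phi(b)\le\log c$ for all $a<b$. Since $B$ is
bounded, the nonincreasing function $\Lambda$ of Proposition~\ref{prop:mono} is
bounded. Hence
\[
\int_0^\infty D(\Phi_s)\frac{ds}s\le\Lambda(0+)-\Lambda(\infty)<\infty .
\]
Let $\Phi^*$ be a limit point of $\Phi_s$ as $s\to0$ or as $s\to\infty$. By
continuity of $D$ and convergence of this integral, $D(\Phi^*_s)=0$ for all $s$.
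Thus $\Phi^*(x)=x^\alpha$. By compactness, $\Phi_s\to x^\alpha$ at both ends. In
particular $x^\alpha\in\Omega$, and $B(\Phi_s)$ has the same limit at both ends.
It follows that there are $c_0,c_\infty\in(0,\infty)$ with
$\Phi(x)\sim c_0x^\alpha$ at $0$, $\Phi(x)\sim c_\infty x^\alpha$ at $\infty$,
and
\begin{equation}\label{eq:total}
\int_0^\infty D(\Phi_s)\frac{ds}s\le q\log\frac{c_0}{c_\infty}.
\end{equation}

\emph{Step 2: identification of $\mu$.}
Since $x^\alpha\in\Omega$, we have $\phi_s\to x^\alpha$ along some sequence
$s\downarrow0$. Then \eqref{eq:stable} holds with
$n=\lfloor\Gamma(1-\alpha)/\phi(s)\rfloor$ and $a=1/s$. Lemma~\ref{le:local}
gives $\mu=\nu_\alpha$.

\emph{Step 3: $c_0\le c_\infty$.}
We choose sizes at which the typical weights are governed by $c_\infty$, while
the traps are governed by $c_0$. Let $\phi_{s_j}\to\Phi$ with
$s_j\downarrow0$. For an integer $l$, put
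\[
t_l=\frac{\Gamma(1-\alpha)}{c_\infty l^\alpha},\qquad
n=\Big\lfloor\frac{t_l}{\phi(s_j)}\Big\rfloor,\qquad
a=\frac1{ls_j},\qquad\eps=\frac1{l^2}.
\]
As $j\to\infty$ with $l$ fixed, $n\phi(s/a)\to t_l\Phi(ls)$ locally uniformly in
$s>0$, and $m_{\E\mu_K}(1+\eps)\to m_{\nu_\alpha}(1+\eps)$. We can therefore
take $j=j(l)$ so large that, as $l\to\infty$, we have $n\to\infty$, condition
\eqref{eq:stable} holds, and
\begin{equation}\label{eq:diag}
m_{\E\mu_K}(1+\eps)\sim m_{\nu_\alpha}(1+\eps),\qquad
\eps^{-\alpha}n\phi(\eps s/a)\to\frac{c_0}{c_\infty}\Gamma(1-\alpha)s^\alpha,
\end{equation}
the last convergence being locally uniform in $s>0$.

In the finite network, if $f(1)=f(2)=1$, then the edge $\{1,2\}$ contributes
$2\eps U_{1,2}$ to $\cE_{1+\eps}(f)$. Hence
\[
\min_{f(1)=f(2)=1}\cE_{1+\eps}(f)=2\eps U_{1,2}+W,
\]
where $W\geq0$ is independent of $U_{1,2}$. Apply \eqref{eq:var} at vertex $1$
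and expand $\rho_1=\sum_iU_{1,i}$. In the term of index $i\ge2$, add the
constraint $f(i)=1$ to the infimum. By exchangeability, and with the convention
$0/0=0$,
\begin{equation}\label{eq:lower}
m_{\E\mu_K}(1+\eps)\ge(n-1)\,\E\frac{U_{1,2}}{2\eps U_{1,2}+W}
=\frac{n-1}{2\eps}\,\E\int_0^\infty e^{-\tau}
\phi\Big(\frac{2\eps\tau}W\Big)d\tau .
\end{equation}
Fix $R$, and let $\iota$ be as in Lemma~\ref{le:local}. Restrict the minimum
that defines $W$ to functions with values in $[0,1]$ which are supported in the
image of $\iota$. This gives a variable $W_R\ge W$. The minimum of a quadratic
form over a fixed compact set is continuous in the coefficients. So $W_R/a$
converges in law to $C_R+C'_R$, a sum of two independent copies of $C_R$. By
\eqref{eq:diag}, \eqref{eq:lower}, Skorokhod's representation and Fatou's lemma,
\[
\liminf_{l\to\infty}\,(2\eps)^{1-\alpha}m_{\nu_\alpha}(1+\eps)
\ge\frac{c_0}{c_\infty}\,\Gamma(1-\alpha)\Gamma(1+\alpha)\,
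\E[(C_R+C_R')^{-\alpha}].
\]
As $R\to\infty$, the last expectation increases to $A_\alpha$. Comparing with
\eqref{eq:edge}, we obtain $c_0\le c_\infty$.

By \eqref{eq:total}, $D(\Phi_s)=0$ for all $s$, and so $\Phi(x)=x^\alpha$. Thus
$\Omega=\{x^\alpha\}$ and $\cL\in\dD_\alpha$. \qed

\subsection{Necessity: Proof of Theorem \ref{th:main}, (c)$\Rightarrow$(a)}
No two of the laws $\nu_\beta$, $\beta\in[0,2]$, are dilates of each other.
Indeed, for $\beta\in[1,2)$ the tail of $\nu_\beta$ has index $\beta$. The other
laws have compact support. Once they are dilated so that the support has radius
$1$, their moments $M_k$ are of order $k^{-\beta}$ for $\beta\in[0,1)$, and of
order $k^{-3/2}$ for $\beta=2$. By (a)$\Rightarrow$(b) and convergence of types,
it is therefore enough to show that (c) implies $\cL\in\dD_\beta$ for some
$\beta$.

If $\kappa_n\to\infty$, this is Theorem~\ref{th:any}(i). Otherwise, by
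Proposition~\ref{prop:dich}, $\nu_\alpha$ has compact support, and $\E\mu_K$
converges to its dilate of radius $1$. If $\alpha<1$, this limit is $\nu_\alpha$
itself, with second moment $\gamma(\alpha)$, and Theorem~\ref{th:any}(ii)
applies. If $\alpha=2$, the limit satisfies $M_k=O(k^{-3/2})$. The third
condition of Theorem~\ref{th:any}(ii) then holds whatever the index, and again
$\cL\in\dD_\beta$ for some $\beta$. \qed

\end{document}
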